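\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{hyp}[lem]{Hypothesis}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\FI}{\mathbf{FI}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\Sp}{\mathrm{S}}
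\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}

\title{Stable ranges of $\FI$-modules without local cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Bahran's bounds on the regularity and the stable ranges of an $\FI$-module, including the sharpness statements. One explicit map between two shifts of the module takes the place of local cohomology and of the resolution by semi-induced modules.
\end{abstract}

\tableofcontents

\section{Introduction}

An $\FI$-module in the sense of Church--Ellenberg--Farb \cite{cef} stabilizes in several ways at once. Bahran \cite{bahran} gave ranges for four of them in terms of the local and stable degrees of Church--Miller--Nagpal--Reinhold \cite{cmnr}. His main theorem, \textbf{Theorem \ref{D}} below, rests on two regularity bounds, \textbf{Theorems \ref{A}} and \textbf{\ref{C}}. We reprove all three in full. The hypothesis is that a shift $\Sigma^{s}V$ is acyclic, and our method is to study $V_S$ by shifting by the set $S$ itself. There are three simplifications:
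\begin{enumerate}
\item In degrees $\geq s$, the module $V$ is the kernel of an explicit map $\Sigma^{s}V\to\Sigma^{2s}V$ (Proposition \ref{two-term}). This gives
\begin{itemize}
\item the \textbf{regularity} bound, after reducing to stable degree $\leq s/2$ by taking derivatives,
\item the \textbf{additive structure}, by naturality alone.
\end{itemize}
\item The character of $V$ is polynomial on each of a family of overlapping orthants, so it is a single polynomial (Proposition \ref{poly}). This gives \textbf{polynomiality} and \textbf{Specht stability} with no resolution.
\item \textbf{Sharpness} comes down to one inclusion matrix and dimension counts.
\end{enumerate}
Beyond basic homological algebra, we use only the ballot theorem and textbook facts on representations of symmetric groups. We do not revisit the hyperhomology ranges or the applications in \cite{bahran}.

\paragraph{Notation.}
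An $\FI$-module $V$ is a functor $S\mapsto V_S$ from finite sets and injections to abelian groups. It is defined over a ring $R$ if it takes values in $R$-modules. Put $[n]:=\{1,\dots,n\}$, $V_n:=V_{[n]}$ and $\deg V:=\sup\{n:V_n\neq0\}$, so that $\deg 0=-\infty$.

\paragraph{$\FI$-homology.}
Let $\HH_0(V)_S:=\coker\big(\bigoplus_{U\subsetneq S}V_U\to V_S\big)$, let $\HH_i$ be the left derived functors of $\HH_0$, and set
\[
t_i(V):=\deg\HH_i(V),\qquad \reg(V):=\sup\{t_i(V)-i: i\geq1\}.
\]
Thus $V$ is generated in degrees $\leq g$ if and only if $t_0(V)\leq g$. We call $V$ \textbf{acyclic} if $\HH_i(V)=0$ for all $i\geq1$. In \cite{bahran} the convention is $\deg 0=-1$, so the invariants there are $\max\{-1,t_i\}$ and $\max\{-2,\reg\}$.

\subsection{The regularity bounds}

\begin{thmx}[{\cite{bahran}}]\label{A}
Let $a,b\geq0$. If $t_0(V)\leq a$ and $t_1(V)\leq b$, then
\[
\reg(V)\leq b-1+\min\{a,b-1\}.
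\]
If $b=0$, then $V$ is acyclic. If $b\geq1$, equality holds for some $V$ with $0\leq t_0(V)\leq a$ and $0\leq t_1(V)\leq b$.
\end{thmx}

\begin{rem}
For $a<b$ the bound is that of Church--Ellenberg \cite{ce}. Bahran reduces to this case by truncating $V$, which needs a criterion for acyclicity. We use Church's induction \cite{church}, which builds on Li \cite{li} and is close to Gan \cite{gan}. Our only addition to it is the observation that it stops early enough to give the case $a\geq b$ directly. No module has $t_1=0$, so for $b=0$ the side condition $0\leq t_1$ in \cite{bahran} has to be dropped.
\end{rem}

\begin{corx}\label{B}
Let $\phi\colon I\to J$ be a map of acyclic $\FI$-modules with $t_0(J)\leq a$ and $t_0(I)\leq b$, where $a,b\geq0$. Then $t_i(\ker\phi)-i\leq b+1+\min\{a,b-1\}$ for all $i\geq0$.
\end{corx}

\paragraph{Shifts.}
For a finite set $S$, let $\Sigma^{S}V$ be the $\FI$-module $T\mapsto V_{S\sqcup T}$. Put $\Sigma^{n}:=\Sigma^{[n]}$ and $\Sigma:=\Sigma^1$.

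\begin{hyp}[{\cite{bahran}}]\label{hyp}
The triple $(V,c,g)$ consists of an $\FI$-module and integers $c,g\geq-1$ such that
\begin{enumerate}
\item $\Sigma^{c+1}V$ is acyclic, and
\item some shift of $V$ lies in the closure, under kernels, cokernels, extensions and summands, of the class of acyclic modules generated in degrees $\leq g$.
\end{enumerate}
\end{hyp}

Bahran shows that this means that $V$ is presented in finite degrees, with local degree $\leq c$ and stable degree $\leq g$. We will not need that translation.

\begin{thmx}[{\cite{bahran}}]\label{C}
Let $(V,c,g)$ satisfy Hypothesis \ref{hyp}. If $c=-1$, then $V$ is acyclic and $t_0(V)\leq g$. If $c\geq0$, then for all $i\geq0$
\[
t_i(V)-i\;\leq\;\rho:=
\begin{cases}
c&\text{if } g=-1,\\
c+1&\text{if } 0\leq g\leq\lceil c/2\rceil,\\
g+\lfloor c/2\rfloor+1&\text{if } g>\lceil c/2\rceil .
\end{cases}
\]
There are $\FI$-modules $\bI(g),\bT(c),\bS(c),\bV(g)$ over $\QQ$, finite-dimensional in each degree, such that
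\[
(\bI(g),-1,g),\qquad(\bT(c),c,-1),\qquad(\bS(c),c,0),\qquad(\bV(g),2g-2,g)
\]
satisfy Hypothesis \ref{hyp}. Here $g\geq-1$ in the first triple, $c\geq0$ in the next two, and $g\geq1$ in the last. The first module is acyclic, and the others have regularity $c$, $c+1$ and $2g$.
\end{thmx}

\subsection{The stable ranges}

\paragraph{Field coefficients.}
Let $\FF$ be a field of characteristic $p\geq0$. A permutation is \textbf{admissible} if its order is invertible in $\FF$. The character $\chi_W$ of an $\FF\Sy_r$-module (the Brauer character if $p>0$) is a function on admissible permutations. We write $\chi_W(\lambda)$ for its value on the cycle type $\lambda$, and take this to be $0$ on inadmissible types. Let $\bX_j$ count the $j$-cycles of a permutation, and let $a_j(\lambda)$ count the parts of $\lambda$ equal to $j$. A partition $\lambda$ is \textbf{regular} if $p=0$ or all $a_j(\lambda)<p$. We write $\Sp(\lambda)$ for the Specht module over $\FF$, and $\lambda[n]:=(n-|\lambda|,\lambda_1,\lambda_2,\dots)$ for $n\geq|\lambda|+\lambda_1$.

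\begin{defn}[{\cite{bahran}}]\label{ranges}
Let $V$ be defined over a commutative ring $R$. Let $e_0,e_1,h,\delta\geq-1$, $A\geq\max\{0,2\delta-1\}$ and $M\geq0$ be integers. Then $V$ has \textbf{stable ranges} $\preccurlyeq(e_0,e_1,A,h,\delta,M)$ if (1) and (2) hold, and if (3) and (4) also hold whenever $R=\FF$ is a field and every $V_n$ is finite-dimensional.
\begin{enumerate}
\item (\textbf{Inductive description}) For all $n\geq0$ and $N\geq-1$, the map $\colim_{S\subseteq[n],\,|S|\leq N}V_S\to V_n$ is onto if $N\geq e_0$ and injective if $N\geq e_1$.
\item (\textbf{Additive structure}) For some $R$-modules $\cA_0,\dots,\cA_\delta$ and all $n\geq A$,
\[
V_n\cong\bigoplus_{r=0}^{\delta}\cA_r^{\oplus\binom nr-\binom n{r-1}}.
\]
\item (\textbf{Polynomiality}) For some finite-dimensional $\FF\Sy_r$-modules $W_r$ and all $n\geq h+1$,
\[
\chi_{V_n}=\sum_{r=0}^{\delta}\sum_{\lambda\vdash r}\chi_{W_r}(\lambda)\binom{\bX_1-h-1}{a_1(\lambda)}\prod_{j\geq2}\binom{\bX_j}{a_j(\lambda)}.
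\]
In particular $\dim V_n=\sum_r\dim W_r\binom{n-h-1}{r}$ for these $n$.
\item (\textbf{Virtual Specht stability}) There is a unique integer-valued function $\mathbf m$ on regular partitions of size $\leq\delta$ such that $|\lambda|+\lambda_1\leq M$ whenever $\mathbf m(\lambda)\neq0$, and such that $[V_n]=\sum_\lambda\mathbf m(\lambda)[\Sp(\lambda[n])]$ in the Grothendieck group for all $n\geq M$.
\end{enumerate}
\end{defn}

We allow $N=-1$ in (1) so that $e_0=0$ and $e_0=-1$ are different conditions. The four kinds of stability go back to \cite{cefn} for (1), to \cite{pw} for (2), and to \cite{cef,harman} for (3) and (4).

\begin{thmx}[{\cite{bahran}}]\label{D}
If $(V,c,g)$ satisfies Hypothesis \ref{hyp}, then $V$ has stable ranges
\[
\preccurlyeq
\begin{cases}
(g,\ -1,\ \max\{0,2g-1\},\ -1,\ g,\ \max\{0,2g\})&\text{if } c=-1,\\
(c,\ c+1,\ c+1,\ c,\ -1,\ c+1)&\text{if } c\geq0,\ g=-1,\\
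(c+1,\ c+2,\ c+1,\ c,\ g,\ c+1)&\text{if } c\geq0,\ 0\leq g\leq\lceil c/2\rceil,\\
(g+\lfloor c/2\rfloor+1,\ g+\lfloor c/2\rfloor+2,\ 2g-1,\ c,\ g,\ 2g)&\text{if } c\geq0,\ g>\lceil c/2\rceil.
\end{cases}
\]
In the four cases respectively, no entry can be lowered for $\bI(g)$, for $\bT(c)$, for $\bS(c)\oplus\bI(g)$, and, when $c=2g-2$, for $\bV(g)$.
\end{thmx}

\begin{rem}
The proofs of Theorems \ref{C} and \ref{D} in \cite{bahran} use
\begin{itemize}
\item Nagpal's complex of semi-induced modules \cite{nagpal}, and the bounds on its cohomology in \cite{cmnr},
\item the bound on regularity by local cohomology of Li--Ramos and Ramos \cite{lr,ramos},
\item the flatness of the tail invariants of Patzt--Wiltshire-Gordon \cite{pw},
\item for sharpness, the theorem of Nagpal--Sam--Snowden \cite{nss} and monotonicity results such as that of \cite{gan}.
\end{itemize}
The later paper \cite{bahran2} also bounds regularity through local cohomology. None of these tools is used below. The earlier arguments that we do keep, chiefly Church's induction and the Catalan basis of \cite{pw}, are proved in full.
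\end{rem}

\section{$\FI$-modules}

\subsection{Preliminaries}

This subsection collects known facts, with proofs.

\paragraph{The Koszul complex.}
For a finite set $S$ put
\[
\Kos_i(V)_S:=\bigoplus_{U\subseteq S,\ |S\setminus U|=i}V_U\otimes\textstyle\bigwedge^{i}\ZZ^{S\setminus U},
\]
with the alternating sum of the maps $V_U\to V_{U\cup\{u\}}$ as differential. This complex is exact in $V$, and its zeroth homology is $\HH_0(V)_S$. For the free module $P^k:=\ZZ\Hom_{\FI}([k],-)$ it is the direct sum, over injections $f\colon[k]\to S$, of the augmented chain complex of the simplex on $S\setminus\im f$. So it has no higher homology on free modules, and therefore it computes $\HH_i(V)_S$ for every $V$ \cite{ce,gl}. In particular $\HH_i(V)_n=0$ for $n<i$.

The cokernel of $\Kos_2\to\Kos_1$ is the colimit of $V$ over the proper subsets of $S$. Hence there is an exact sequence
\begin{equation}\label{four}
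0\to\HH_1(V)_S\to\colim_{U\subsetneq S}V_U\to V_S\to\HH_0(V)_S\to0.
\end{equation}

\begin{lem}\label{glue}
Let $\cF$ be a family of subsets of $T$ that is closed under taking subsets, and put $V(\cF):=\colim_{U\in\cF}V_U$. The map $V(\cF)\to V_T$ is onto if $\HH_0(V)_S=0$ for all subsets $S\notin\cF$ of $T$. It is injective if $\HH_1(V)_S=0$ for all such $S$.
\end{lem}

\begin{proof}
Add the missing subsets one at a time, in order of size. When $S$ is added, the map $V(\cF)\to V(\cF\cup\{S\})$ is a pushout of the middle map of \eqref{four}. So its cokernel is $\HH_0(V)_S$, and it is injective if $\HH_1(V)_S=0$.
\end{proof}

\begin{cor}\label{acyc}
Let $Y$ be acyclic.
\begin{enumerate}
\item All transition maps of $Y$ are injective.
\item $Y_T\cap Y_{T'}=Y_\emptyset$ inside $Y_{T\sqcup T'}$.
\item $Y_T$ has a natural filtration with $r$-th quotient $\bigoplus_{U\subseteq T,\,|U|=r}\HH_0(Y)_U$.
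\end{enumerate}
\end{cor}

\begin{proof}
All the maps in Lemma \ref{glue} and its proof are injective. For (1), take the family of subsets of a given set. For (2), take the sets contained in $T$ or in $T'$; the colimit is then the pushout of $Y_T\leftarrow Y_\emptyset\to Y_{T'}$. For (3), take the subsets of size $\leq r$.
\end{proof}

\paragraph{The derivative.}
Let $KV$ and $\Delta V$ be the kernel and cokernel of the natural map $V\to\Sigma V$. Swapping the two added points shows $\Sigma\Delta\cong\Delta\Sigma$. Non-bijections act as zero on $KV$, so $\HH_i(KV)_n$ is a direct sum of $\binom ni$ copies of $(KV)_{n-i}$.

Sort the summands of $\Kos(V)_{n+1}$ by whether $U$ contains $n+1$. This identifies it with the cone of $\Kos(V)_n\to\Kos(\Sigma V)_n$, as in \cite[Lemma 3]{gan}. The cone of a chain map contains the suspension of its kernel, and the quotient is quasi-isomorphic to its cokernel. We get Church's long exact sequence \cite{church}
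\begin{equation}\label{les}
\cdots\to\HH_{i-1}(KV)_n\to\HH_i(V)_{n+1}\to\HH_i(\Delta V)_n\to\HH_{i-2}(KV)_n\to\cdots.
\end{equation}
In particular $\HH_0(V)_{n+1}\cong\HH_0(\Delta V)_n$. A module with $\HH_0=0$ is zero, so $t_0(V)\leq g$ if and only if $\Delta^{g+1}V=0$.

\begin{lem}\label{shift}
If $Y$ is acyclic, then so are $\Delta Y$ and $\Sigma Y$. Moreover $t_0(\Delta Y)\leq t_0(Y)-1$ and $t_0(\Sigma Y)\leq t_0(Y)$.
\end{lem}

\begin{proof}
We have $KY=0$ by Corollary \ref{acyc}. Use \eqref{les} for $\Delta Y$, and then $0\to Y\to\Sigma Y\to\Delta Y\to0$ for $\Sigma Y$.
\end{proof}

\begin{lem}\label{restate}
The triple $(V,c,g)$ satisfies Hypothesis \ref{hyp} if and only if $\Sigma^{c+1}V$ is acyclic and generated in degrees $\leq g$. In that case the same is true of $\Sigma^SV$ whenever $|S|\geq c+1$.
\end{lem}

\begin{proof}
The ``if'' direction is immediate, and the last sentence follows from Lemma \ref{shift}. For ``only if'', call a module \emph{torsion} if each of its elements is killed by some injection. The functor $\Delta$ preserves torsion modules, and $Y$ is torsion exactly when $\Sigma Y$ is. Following Djament--Vespa \cite{dv}, let $\cP_g$ be the class of modules $Y$ with $\Delta^{g+1}Y$ torsion.

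The class $\cP_{-1}$ is closed under submodules, quotients and extensions. By induction so is every $\cP_g$: a short exact sequence $0\to Y'\to Y\to Y''\to0$ gives an exact sequence $KY''\to\Delta Y'\to\Delta Y\to\Delta Y''\to0$, and $KY''$ is torsion. Also $\cP_g$ contains all modules generated in degrees $\leq g$. So Hypothesis \ref{hyp} puts some shift of $V$ in $\cP_g$, and hence every shift. Then $\Delta^{g+1}\Sigma^{c+1}V$ is both torsion and acyclic, so it is zero by Corollary \ref{acyc}(1).
\end{proof}

\subsection{The module as a kernel}

The next statement replaces the structure theory. It says that in large degrees $V$ satisfies the equalizer condition familiar from sheaves for the atomic topology on $\FI^{\mathrm{op}}$.

\begin{prop}\label{two-term}
Let $(V,c,g)$ satisfy Hypothesis \ref{hyp} and put $s:=c+1$. Let
\[
\phi\colon\Sigma^{s}V\to\Sigma^{2s}V
\]
be the difference of the maps induced by embedding $[s]$ as the first half and as the second half of $[2s]$. Its source and target are acyclic and generated in degrees $\leq g$, and $V\to\ker\phi$ is bijective in degrees $\geq s$.
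\end{prop}

\begin{proof}
The first claim is Lemma \ref{restate}. Fix $S$ with $|S|\geq s$, so that $Y:=\Sigma^SV$ is acyclic. Evaluated at $S$, the complex $V\to\Sigma^sV\to\Sigma^{2s}V$ is $Y_\emptyset\to Y_{s}\to Y_{2s}$. The first map is injective by Corollary \ref{acyc}(1). If $\phi(y)=0$, then the image of $y$ under the first embedding comes from both halves of $[2s]$. So $y\in Y_\emptyset$ by Corollary \ref{acyc}(2).
\end{proof}

\subsection{Bounding the regularity}

Here we establish the upper bounds. The extremal examples follow in Section \ref{witness}.

\begin{proof}[Proof of the bound in \textbf{Theorem \ref{A}}]
From \eqref{les} we read off $t_1(\Delta V)\leq t_1(V)-1$ and
\[
\deg KV\leq\max\{t_2(\Delta V),\,t_1(V)-1\},\qquad
\reg(V)\leq\max\{\reg(\Delta V)+1,\,\deg KV\}.
\]
Hence $\reg(V)\leq\max\{\reg(\Delta V)+2,\ t_1(V)-1\}$. Since $\Delta^{a+1}V=0$, iterating gives
\[
\reg(V)\leq\max_{0\leq j\leq a}\big(t_1(\Delta^jV)+2j-1\big).
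\]
Now $\HH_1$ always vanishes in degree $0$, so a term other than $-\infty$ has $1\leq t_1(\Delta^jV)\leq b-j$. For such a term $j\leq\min\{a,b-1\}$, and its value is at most $b-1+j$. If $b=0$ there is no such term.
\end{proof}

\begin{proof}[Proof of \textbf{Corollary \ref{B}}]
Put $Z:=\ker\phi$ and $W:=\coker\phi$. The long exact sequences of $0\to Z\to I\to\im\phi\to0$ and $0\to\im\phi\to J\to W\to0$ give
\begin{equation}\label{syz}
t_0(W)\leq a,\qquad t_1(W)\leq b,\qquad \HH_i(Z)_n\cong\HH_{i+2}(W)_n\ \text{ if $i\geq1$ or $n>b$}.
\end{equation}
Apply Theorem \ref{A} to $W$. The remaining case $i=0$, $n\leq b$ is harmless, since the claimed bound is at least $b$.
\end{proof}

\begin{proof}[Proof of the bounds in \textbf{Theorem \ref{C}}]
The case $c=-1$ is Lemma \ref{restate}. If $g=-1$, then $V_n=0$ for $n>c$, so $\Kos_i(V)_n=0$ for $n-i>c$. Now let $c,g\geq0$ and put $s:=c+1$.

Suppose first that $2g\leq s$, that is, $g\leq\lceil c/2\rceil$. Let $n-i>s$. The group $\HH_i(V)_n$ depends only on the values of $V$ on sets of size $\geq n-i-1\geq s$. By Proposition \ref{two-term} it equals $\HH_i(\ker\phi)_n$. This vanishes by Corollary \ref{B} with $a=b=g$, because $n-i>2g$.

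For larger $g$ we use induction. The module $\Sigma^sV$ has injective transition maps, so $KV$ vanishes in degrees $\geq s$. Hence for $n-i>s$, the sequence \eqref{les} gives an injection
\[
\HH_i(V)_n\hookrightarrow\HH_i(\Delta V)_{n-1}.
\]
By Lemmas \ref{shift} and \ref{restate}, the triple $(\Delta V,c,g-1)$ satisfies Hypothesis \ref{hyp}. So each increase of $g$ beyond $\lceil c/2\rceil$ raises the bound by at most one. The result is $c+1+g-\lceil c/2\rceil=g+\lfloor c/2\rfloor+1$.
\end{proof}

\subsection{The witnesses}\label{witness}

Let $\bI(g)_S$ be the rational vector space with basis the $g$-subsets of $S$, so that $\bI(-1)=0$. The computation we made for $P^k$ shows that $\bI(g)$ is acyclic, with $\HH_0$ concentrated in degree $g$. For $0\leq a<b$, let
\[
\partial_{a,b}\colon\bI(b)\to\bI(a)
\]
send a $b$-set to the sum of its $a$-subsets. Its cokernel is the extremal example of \cite{ce}. The following lemma is classical \cite{gottlieb,gj}.

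\begin{lem}\label{incl}
The kernel of $\partial_{a,b}$ is zero in degrees $\leq a+b$ and nonzero in degree $a+b+1$.
\end{lem}

\begin{proof}
The second claim holds because $\binom{a+b+1}{b}>\binom{a+b+1}{a}$. For the first, let $\sum x_BB$ lie in the kernel in degree $n\leq a+b$, and put $x(E):=\sum_{B\supseteq E}x_B$. Then $x(E)=0$ for $|E|=a$. The identity $(b-|E|)\,x(E)=\sum_{u\notin E}x(E\cup\{u\})$ extends this to $|E|\leq a$. The complement of a $b$-set $B$ has at most $a$ points, so inclusion--exclusion gives $x_B=\sum_{E\subseteq[n]\setminus B}(-1)^{|E|}x(E)=0$.
\end{proof}

\begin{proof}[Proof of sharpness in \textbf{Theorem \ref{A}}]
Replacing $a$ by $\min\{a,b-1\}$, we may assume $a<b$. Let $W:=\coker\partial_{a,b}$. By Lemma \ref{incl}, $\HH_0(\ker\partial_{a,b})$ is nonzero in degree $a+b+1$. So \eqref{syz} gives $t_0(W)\leq a$, $t_1(W)\leq b$ and $t_2(W)\geq a+b+1$. Thus $\reg(W)=a+b-1$. As $W$ is not acyclic, both $t_0(W)$ and $t_1(W)$ are $\geq0$.
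\end{proof}

Let $\bT(c)$ be $\QQ$ with trivial action in degree $c$, and zero elsewhere. Let $\bS(c)$ be the part of $\bI(0)$ in degrees $>c$. Let $\bV(g):=\ker\partial_{g-1,g}$. These are the modules of \cite{bahran}; describing $\bV(g)$ as a kernel is what shortens the verification.

\begin{proof}[Proof of sharpness in \textbf{Theorem \ref{C}}]
Hypothesis \ref{hyp} is clear for $\bI(g)$. It holds for $\bT(c)$ and $\bS(c)$ because $\Sigma^{c+1}\bT(c)=0$ and $\Sigma^{c+1}\bS(c)=\bI(0)$. Part (2) of it holds for $\bV(g)$ by construction. By Lemma \ref{incl} and equality of dimensions, $\partial_{g-1,g}$ is bijective in degree $2g-1$. Its cokernel is generated in degrees $\leq g-1$, so it vanishes in all degrees $\geq2g-1$. Thus $\Sigma^{2g-1}\bV(g)$ is the kernel of a surjection of acyclic modules, and so is acyclic. We also obtain
\begin{equation}\label{dimV}
\dim\bV(g)_n=\binom ng-\binom n{g-1}\ \text{ for } n\geq2g-1,\qquad \bV(g)_n=0\ \text{ for } n<2g.
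\end{equation}

Let $V$ be $\bT(c)$, $\bS(c)$ or $\bV(g)$. Its lowest nonzero degree is the corresponding $\rho$, namely $c$, $c+1$ or $2g$. The ratio $\dim V_{\rho+1}/\dim V_\rho$ is $0$, $1$ or $2(2g+1)/(g+2)$, and in each case it is less than $\rho+1$. Since $\Kos(V)_{\rho+1}$ is the two-term complex $V_\rho^{\oplus(\rho+1)}\to V_{\rho+1}$, we conclude that
\begin{equation}\label{low}
\HH_0(V)_\rho\neq0,\qquad\HH_1(V)_{\rho+1}\neq0.
\end{equation}
Together with the upper bound this gives $\reg(V)=\rho$.
\end{proof}

\section{Stable ranges}

Throughout this section $(V,c,g)$ satisfies Hypothesis \ref{hyp} and $s:=c+1$. If $g=-1$, then $V_n=0$ for $n\geq s$, and parts (2)--(4) of Definition \ref{ranges} are trivial in that range. So we assume $g\geq0$ in Sections \ref{sec-add} and \ref{sec-poly}.

\subsection{Inductive description}

\begin{prop}\label{induct}
Part (1) of Definition \ref{ranges} holds if and only if $e_0\geq t_0(V)$ and $e_1\geq t_1(V)$.
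\end{prop}

\begin{proof}
Sufficiency is Lemma \ref{glue}. For necessity, take $N=n-1$ and use \eqref{four}.
\end{proof}

\subsection{Additive structure}\label{sec-add}

We decompose the source and target of $\phi$ naturally and take the kernel. The decomposition is the Catalan basis theorem of Patzt--Wiltshire-Gordon \cite[Section 4]{pw}. We include a proof and claim no novelty for it; the alternating sums in it are the null designs of \cite{gj,gll}.

For an $\FI$-module $Y$ and $r\geq0$, the group $(\Delta^rY)_U$ is the quotient of $Y_{U\sqcup[r]}$ by the images of the $Y_{U\sqcup([r]\setminus\{i\})}$. Define
\[
\cA_r(Y):=\colim_U\,(\Delta^rY)_U,
\]
where the colimit is over finite totally ordered sets and increasing injections. The functor $\cA_r$ is right exact and preserves direct sums. For $C\subseteq[n]$ of size $r$, identify $C$ with $[r]$ in increasing order. This gives a natural map
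\[
\kappa_C\colon Y_n\to(\Delta^rY)_{[n]\setminus C}\to\cA_r(Y).
\]
Call $C=\{y_1<\dots<y_r\}$ a \textbf{ballot set} if $y_i\geq2i$ for all $i$. By the ballot theorem, $[n]$ has $\binom nr-\binom n{r-1}$ ballot sets of size $r$ when $n\geq2r-1$.

\begin{lem}\label{catalan}
Let $Y$ be acyclic and generated in degrees $\leq g$, and let $n\geq\max\{0,2g-1\}$. Then
\[
\kappa=(\kappa_C)\colon Y_n\to\bigoplus_{C\text{ ballot},\ |C|\leq g}\cA_{|C|}(Y)
\]
is an isomorphism.
\end{lem}

\begin{proof}
Choose a surjection $P\to Y$, where $P$ is a sum of modules $P^k$ with $k\leq g$. Since $\HH_1(Y)=0$, its kernel is also generated in degrees $\leq g$. By right exactness it is enough to treat $Y=P^k$ with $k\leq g$.

The group $\cA_r(P^k)$ is zero for $r>k$. For $r\leq k$ it is free on the $k!$ bijections $[k]\to[k-r]\sqcup[r]$. For an injection $f\colon[k]\to[n]$, we have $\kappa_C(f)=0$ unless $C\subseteq\im f$. In that case $\kappa_C(f)$ is obtained from $f$ by renumbering $\im f\setminus C$ and $C$ in increasing order. Both sides of $\kappa$ are free of rank $k!\binom nk$, so it suffices to show that $\kappa$ is onto.

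Fix a ballot set $C$ of size $r\leq k$ and a basis element $\beta$ of $\cA_r(P^k)$. Going through $C$ in increasing order, pair each $y$ with the largest unused $y'<y$ outside $C$. The ballot condition ensures that $y'$ exists, and the points strictly between $y'$ and $y$ form a union of pairs. There are $n-2r\geq k-r$ unpaired points: for $r<k$ this holds because $n\geq2k-1$, and for $r=k$ it is clear. So we can choose $f$ with $\kappa_C(f)=\beta$ whose image consists of $C$ and $k-r$ unpaired points. Put
\[
x:=\prod_{y\in C}\big(1-(y'\ y)\big)\cdot f .
\]
The image of each term of $x$ contains exactly one point of each pair. Only $f$ has $C$ in its image, so $\kappa_C(x)=\beta$.

Suppose $B\subseteq[n]$ misses some pair, and choose such a pair $\{y',y\}$ with $y-y'$ minimal. Group the terms of $x$ into differences $\pm(f'-(y'\ y)f')$. If $B\not\subseteq\im f'$, then $\kappa_B$ kills both terms. If $B\subseteq\im f'$, then every point of $\im f'$ strictly between $y'$ and $y$ lies in $B$, because its pair meets $B$. So swapping $y'$ and $y$ does not change the relative order of the values of $f'$ outside $B$, and the two terms cancel. Hence $\kappa_B(x)=0$.

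A set $B\neq C$ that meets every pair is either larger than $C$, or has the same size and a smaller sum. So the elements $\kappa(x)$ form a unitriangular system, and $\kappa$ is onto.
\end{proof}

\begin{prop}\label{additive}
Part (2) of Definition \ref{ranges} holds with $\delta=g$ and $A=\max\{s,2g-1\}$.
\end{prop}

\begin{proof}
For $n\geq s$ we have $V_n\cong\ker\phi_n$ by Proposition \ref{two-term}. For $n\geq2g-1$, Lemma \ref{catalan} identifies $\phi_n$ with $\bigoplus_C\cA_{|C|}(\phi)$. Take $\cA_r:=\ker\cA_r(\phi)$. All these maps are $R$-linear by naturality.
\end{proof}

\subsection{Polynomiality and Specht stability}\label{sec-poly}

Let $V$ be defined over $\FF$ with every $V_n$ finite-dimensional, and put $W_r:=\HH_0(\Sigma^sV)_r$. All permutations below are admissible.

\begin{prop}\label{poly}
Part (3) of Definition \ref{ranges} holds with $h=c$, $\delta=g$ and these $W_r$.
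\end{prop}

\begin{proof}
Fix a permutation $\sigma$ of a set $S$ with $|S|\geq s$. It acts on $Y:=\Sigma^SV$, which is acyclic and generated in degrees $\leq g$. For a permutation $\tau$ of any finite set $T$, compute the character of $\sigma\sqcup\tau$ on $V_{S\sqcup T}=Y_T$ using Corollary \ref{acyc}(3). Only the $\tau$-stable subsets $U$ contribute, and these are unions of cycles of $\tau$. Therefore
\begin{equation}\label{trace}
\chi_V(\sigma\sqcup\tau)=\sum_{r\leq g}\sum_{\lambda\vdash r}\chi_{\HH_0(Y)_r}(\sigma,\lambda)\prod_j\binom{\bX_j(\tau)}{a_j(\lambda)} ,
\end{equation}
where $\lambda$ runs over admissible types. We have $\bX_j(\tau)=\bX_j(\sigma\sqcup\tau)-\bX_j(\sigma)$. So there is a polynomial $Q_\sigma$, in the variables $\bX_j$ with $j\leq g$ invertible in $\FF$, that agrees with $\chi_V$ on all the permutations $\sigma\sqcup\tau$. For $\sigma=\id_{[s]}$ it is the polynomial $Q$ of Definition \ref{ranges}(3).

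For any $\sigma$, the polynomials $Q_\sigma$ and $Q$ agree on all the permutations $\sigma\sqcup\id_{[s]}\sqcup\,\tau$. The cycle counts of these fill a translate of the nonnegative integer orthant, so $Q_\sigma=Q$. Taking $T=\emptyset$ gives $\chi_V(\sigma)=Q(\sigma)$.
\end{proof}

For an $\FF\Sy_d$-module $W$, put $\mathrm M(W)_n:=\Ind_{\Sy_d\times\Sy_{n-d}}^{\Sy_n}(W\boxtimes\FF)$. As in \eqref{trace}, its character is $\sum_{\lambda\vdash d}\chi_W(\lambda)\prod_j\binom{\bX_j}{a_j(\lambda)}$. We use three standard facts; see \cite{james} for the last two.
\begin{enumerate}
\item[(i)] A class in the Grothendieck group is determined by its character.
\item[(ii)] The classes $[\Sp(\mu)]$, with $\mu\vdash d$ regular, form a $\ZZ$-basis of the Grothendieck group of $\FF\Sy_d$.
\item[(iii)] (Pieri's rule) For $n\geq2|\mu|$ we have $[\mathrm M(\Sp(\mu))_n]=\sum_\nu[\Sp(\nu[n])]$, summed over all $\nu$ with $\mu_1\geq\nu_1\geq\mu_2\geq\nu_2\geq\cdots$. This passes from characteristic $0$ to characteristic $p$ by reduction.
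\end{enumerate}

\begin{prop}\label{specht}
Part (4) of Definition \ref{ranges} holds with $\delta=g$ and $M=\max\{s,2g\}$.
\end{prop}

\begin{proof}
Substitute $\binom{\bX_1-s}{a}=\sum_{k=0}^{a}\binom{-s}{k}\binom{\bX_1}{a-k}$ into $Q$. By Proposition \ref{poly} and (i),
\begin{equation}\label{virtual}
[V_n]=\sum_{0\leq k\leq r\leq g}\binom{-s}{k}\,\big[\mathrm M(\Res^{\Sy_r}_{\Sy_{r-k}}W_r)_n\big]\qquad\text{for } n\geq s.
\end{equation}
Consider sequences of classes indexed by $n\geq M$. Let $L_d$ be the group generated by the sequences $[\mathrm M(W)_n]$, where $W$ is a module over $\FF\Sy_e$ with $e\leq d$, and let $L_{-1}=0$. In (iii), every $\nu\neq\mu$ is smaller than $\mu$. So by induction on $|\mu|\leq g$,
\[
[\Sp(\mu[n])]\equiv[\mathrm M(\Sp(\mu))_n]\pmod{L_{|\mu|-1}}.
\]
By (ii), the sequences $[\Sp(\mu[n])]$ with $\mu$ regular and $|\mu|\leq g$ therefore generate $L_g$. This group contains $[V_n]$ by \eqref{virtual}, so $\mathbf m$ exists. It is unique by (ii), since for $n>2g$ the partitions $\mu[n]$ are regular and distinct. Finally $|\mu|+\mu_1\leq2g\leq M$.
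\end{proof}

\subsection{Proof of Theorem \ref{D}}

\begin{proof}[Proof of \textbf{Theorem \ref{D}}]
The first two entries come from Theorem \ref{C} and Proposition \ref{induct}. In all four cases the other entries are
\[
(\max\{c+1,2g-1\},\ c,\ g,\ \max\{c+1,2g\}),
\]
and these come from Propositions \ref{additive}, \ref{poly} and \ref{specht}.

For sharpness, let $V$ be one of the four modules, and suppose it has stable ranges $\preccurlyeq(e_0,e_1,A,h,\delta,M)$. Then $e_0$ and $e_1$ are at least the stated values, by Proposition \ref{induct} together with \eqref{low} and the equality $t_0(\bI(g))=g$ for $g\geq0$.

For large $n$, the dimension of $V_n$ is given by the polynomial
\[
q(n)=\binom ng,\qquad 0,\qquad 1+\binom ng,\qquad\binom ng-\binom n{g-1}
\]
in the four cases respectively. So part (3) of Definition \ref{ranges} forces $\delta\geq g$, and hence $A\geq2g-1$.

If $c\geq0$, then $\dim V_c\neq q(c)$. This is clear for $\bT(c)$ and $\bS(c)\oplus\bI(g)$, and for $\bV(g)$ it holds because $q(2g-2)<0$. On the other hand, each of the parts (2), (3) and (4) makes $\dim V_n$ a polynomial throughout its range; for (4) this follows from the hook length formula. Hence $A$, $h+1$ and $M$ are all $\geq c+1$. When $c=-1$ these inequalities hold by definition.

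Finally, if $g\geq0$, then by (iii) the module $\Sp(n-g,g)$ occurs in $\bI(g)_n$ but not in $\bI(g-1)_n$ for $n\geq2g$. So it occurs in $V_n$. Thus $\mathbf m((g))\neq0$, which forces $M\geq2g$.
\end{proof}

\begin{thebibliography}{CMNR}

\bibitem[Ba1]{bahran} C.~Bahran, \emph{Regularity and stable ranges of FI-modules}, arXiv:2203.06698.

\bibitem[Ba2]{bahran2} C.~Bahran, \emph{Local degrees of FI-modules through spectral sequences}, arXiv:2509.23998.

\bibitem[Ch]{church} T.~Church, \emph{Bounding the homology of FI-modules}, arXiv:1612.07803.

\bibitem[CE]{ce} T.~Church and J.~S.~Ellenberg, \emph{Homology of FI-modules}, Geom. Topol. 21 (2017), 2373--2418.

\bibitem[CEF]{cef} T.~Church, J.~S.~Ellenberg and B.~Farb, \emph{FI-modules and stability for representations of symmetric groups}, Duke Math. J. 164 (2015), 1833--1910.

\bibitem[CEFN]{cefn} T.~Church, J.~S.~Ellenberg, B.~Farb and R.~Nagpal, \emph{FI-modules over Noetherian rings}, Geom. Topol. 18 (2014), 2951--2984.

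\bibitem[CMNR]{cmnr} T.~Church, J.~Miller, R.~Nagpal and J.~Reinhold, \emph{Linear and quadratic ranges in representation stability}, arXiv:1706.03845.

\bibitem[DV]{dv} A.~Djament and C.~Vespa, \emph{Foncteurs faiblement polynomiaux}, Int. Math. Res. Not. (2019).

\bibitem[Ga]{gan} W.~L.~Gan, \emph{A long exact sequence for homology of FI-modules}, New York J. Math. 22 (2016), 1487--1502.

\bibitem[GL]{gl} W.~L.~Gan and L.~Li, \emph{A remark on FI-module homology}, Michigan Math. J. 65 (2016), 855--861.

\bibitem[Go]{gottlieb} D.~H.~Gottlieb, \emph{A certain class of incidence matrices}, Proc. Amer. Math. Soc. 17 (1966), 1233--1237.

\bibitem[GLL]{gll} R.~L.~Graham, S.-Y.~R.~Li and W.-C.~W.~Li, \emph{On the structure of $t$-designs}, SIAM J. Algebraic Discrete Methods 1 (1980), 8--14.

\bibitem[GJ]{gj} J.~E.~Graver and W.~B.~Jurkat, \emph{The module structure of integral designs}, J. Combin. Theory Ser. A 15 (1973), 75--90.

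\bibitem[Ha]{harman} N.~Harman, \emph{Virtual Specht stability for FI-modules in positive characteristic}, arXiv:1607.04271.

\bibitem[Ja]{james} G.~D.~James, \emph{The representation theory of the symmetric groups}, Lecture Notes in Math. 682, Springer, 1978.

\bibitem[Li]{li} L.~Li, \emph{Upper bounds of homological invariants of $FI_G$-modules}, Arch. Math. 107 (2016), 201--211.

\bibitem[LR]{lr} L.~Li and E.~Ramos, \emph{Depth and the local cohomology of $FI_G$-modules}, arXiv:1602.04405.

\bibitem[Na]{nagpal} R.~Nagpal, \emph{FI-modules and the cohomology of modular representations of symmetric groups}, arXiv:1505.04294.

\bibitem[NSS]{nss} R.~Nagpal, S.~V~Sam and A.~Snowden, \emph{Regularity of FI-modules and local cohomology}, arXiv:1703.06832.

\bibitem[PW]{pw} P.~Patzt and J.~D.~Wiltshire-Gordon, \emph{On the tails of FI-modules}, arXiv:1909.09729.

\bibitem[Ra]{ramos} E.~Ramos, \emph{On the degree-wise coherence of $FI_G$-modules}, arXiv:1606.04514.

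\end{thebibliography}
\end{document}
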